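# Soliton resolution into non-autonomous bright-dark solitons in Rabi-coupled multi-component Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behaviour of repulsive Bose-Einstein condensates with any number of components. The setting includes time-dependent Rabi coupling, and a scattering length and parabolic trap modulated so that the system reduces to the defocusing Manakov model. We prove that every smooth, exponentially localized disturbance of the background splits into finitely many bright-dark solitons and radiation that vanishes uniformly in space. No smallness or genericity is assumed: multiple eigenvalues, equal velocities and spectral singularities are allowed. The solitons converge to exact solutions with fixed parameters, including their polarizations. Incoming and outgoing solitons have the same spectral parameters, so that isolated solitons of a two-component condensate always scatter elastically. For three or more components, we obtain the law of energy sharing in the presence of radiation, with an explicit bound on the effect of the radiation.

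## 1. Introduction

A repulsive multi-component Bose-Einstein condensate (BEC) supports bright-dark (BD) solitons, in which a density dip in one component traps atoms of the others [1, 2]. With two or more bright components, colliding solitons redistribute their atoms among these components [3, 4]. Such energy-sharing collisions have been observed [5].

Kanna, Babu Mareeswaran, Tsitoura, Nistazakis and Frantzeskakis [6] studied BD solitons of Gross-Pitaevskii equations (GPEs) with Rabi coupling, a modulated scattering length and a modulated trap. A rotation [7] and a similarity transformation [8] reduce these GPEs to the defocusing Manakov model. In this way they obtained one- and two-soliton solutions, whose collisions are elastic for two components and energy sharing for three. These solutions require specially prepared initial states, and leave open what happens to a general one.

For the scalar equation, long-time asymptotics on a nonzero background were proved by Cuccagna and Jenkins [9]. Inverse scattering for the vector problem was developed in [10, 11]. The closest earlier result is that of Geng, Zhang and Wei [12], who treat two components and smooth, exponentially localized data. They assume that all eigenvalues are simple and of dark type, which excludes BD solitons, and that the branch points are generic. Their formulae hold on closed subsonic velocity intervals not containing zero, where they also give the $t^{-1/2}$ correction. They describe the problem for general vector systems as open. Painlevé asymptotics are studied in [13], and orbital stability of a single dark soliton in a two-component system in [14].

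This work proves soliton resolution for any number of components and all smooth, exponentially localized data. It includes BD solitons, makes no spectral assumption, and holds on the whole line. We obtain the leading term, but no rate of convergence.

The solitons are first removed by a Darboux transformation [15], a strategy used for the focusing equation in [16]. For the remaining field we use the triangular factorizations of Deift and Zhou [17], but construct no local parametrices. Instead, we show that all local limits are reflectionless, an idea borrowed from Remling's work on Jacobi matrices [18], and identify them by the Schwarz lemma.

The paper is arranged as follows. Section 2 introduces the model and states the resolution theorem. Section 3 treats energy sharing, and Section 4 contains the conclusions. The proofs are in Appendices A–C.

## 2. Non-autonomous BD solitons and soliton resolution

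We consider $\psi\in\mathbb C^{m+1}$, $m\ge1$, obeying

$$i\psi_t=-\tfrac12\psi_{xx}+\rho(t)|\psi|^2\psi+\sigma(t)\psi+\tfrac12\Omega^2(t)x^2\psi. \tag{1}$$

Here $\sigma(t)$ is any continuous Hermitian Rabi matrix. As in [6], the nonlinearity $\rho>0$ and the trap satisfy the Riccati condition $\Omega^2=-\rho\,(1/\rho)_{tt}$. Let $\mathcal U(t)$ be unitary with $i\mathcal U_t=\sigma\mathcal U$, and let $\xi>0$. The substitution

$$\psi=\xi\sqrt\rho\;e^{-i\rho_tx^2/(2\rho)-2iT}\,\mathcal U(t)\,q(X,T),\qquad X=\xi\rho x,\qquad T=\frac{\xi^2}{2}\int_0^t\rho^2\,dt \tag{2}$$

gives the Manakov system

$$iq_T+q''-wq=0,\qquad w=2(|q|^2-1), \tag{3}$$

where a prime denotes $\partial_X$. We split $q=(q_d,q_b)\in\mathbb C\times\mathbb C^m$ into dark and bright parts, and put $\mathbf e=(1,0)$.

An initial state $q_0$ is *admissible* if it is smooth with bounded derivatives and converges exponentially to $\mathbf e_\pm=e^{i\vartheta_\pm}\mathbf e$ as $X\to\pm\infty$, for some real $\vartheta_\pm$. The distribution of the background over the hyperfine states is arbitrary, since $\mathcal U(0)$ is.

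### 2.1. Multi-soliton solutions

Let $P$ be an $N\times N$ matrix with eigenvalues in the half-disc $\{\operatorname{Re}p>0,\ |p|\le1\}$, and set $\Lambda=P-P^{-1}$. Let a row vector $k$, an $m\times N$ matrix $\mathsf C$ and positive definite matrices $K,G$ satisfy

$$P^\dagger K+KP=k^\dagger k,\qquad \Lambda^\dagger G+G\Lambda=-\mathsf C^\dagger\mathsf C. \tag{4}$$

With $E=\exp(PX-iP^2T)$ and $S=G+E^\dagger KE$, the *multi-soliton* with these data is

$$Q_d=e^{i\vartheta}\bigl(1-kP^{-1}ES^{-1}E^\dagger k^\dagger\bigr),\qquad Q_b=-\mathsf CS^{-1}E^\dagger k^\dagger. \tag{5}$$

Its *eigenvalues* are those of $P$. For $N=0$ it is the constant $e^{i\vartheta}\mathbf e$. For $N=1$ and $p=\kappa-iv/2$ it is the BD soliton

$$Q_d=-\frac{e^{i\vartheta}}{p}\Bigl(\kappa\tanh s+\frac{iv}2\Bigr),\qquad Q_b=\mathbf c\,\kappa\sqrt{|p|^{-2}-1}\;\operatorname{sech}s\;e^{i[vX/2+(\kappa^2-v^2/4)T]}, \tag{6}$$

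where $s=\kappa(X-vT-X_0)$ and the unit vector $\mathbf c\in\mathbb C^m$ is the polarization. Its number of bright atoms is $\int|Q_b|^2dX=2\kappa(|p|^{-2}-1)$, so it is purely dark when $|p|=1$.

### 2.2. Resolution of a general state

For $\operatorname{Re}z>0$, let $(a,b)\in\mathbb C\times\mathbb C^{m+1}$ solve

$$a'=(z-1/z)a+q_0^\dagger b,\qquad b'=q_0a,$$

with $e^{-zX}(a,b)\to(1,\mathbf e_-/z)$ as $X\to-\infty$. Define $\alpha(z)=\lim_{X\to+\infty}e^{-zX}a$.

**Theorem 1.** *Let $q$ solve (3) with any admissible initial state. Then $\alpha$ has finitely many zeros $p_1,\dots,p_N$ in $\operatorname{Re}z>0$, counted with multiplicity, and $|p_j|\le1$. Put $v_j=-2\operatorname{Im}p_j$. For each $v\in(-2,2)$ and each sign there is a multi-soliton $Q_v^\pm$, whose eigenvalues are exactly the $p_j$ with $v_j=v$, such that*

$$q(X,T)-Q_v^\pm(X,T)\to0\qquad\text{as } T\to\pm\infty,\quad X/T\to v. \tag{7}$$

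*Moreover, uniformly in $X\in\mathbb R$ as $T\to\pm\infty$,*

$$q_b=\sum_vQ^\pm_{v,b}+o(1),\qquad |q|^2=1+\sum_v\bigl(|Q_v^\pm|^2-1\bigr)+o(1), \tag{8}$$

*where the sums run over the distinct values of the $v_j$.*

If the $v_j$ are distinct, each $Q^\pm_{v_j}$ is a single soliton (6). If $N=0$, the disturbance disperses completely.

By (2), the theorem describes (1) as $t\to\pm\infty$ whenever $\int\rho^2dt$ diverges in that direction. Near $x=vT/(\xi\rho)$, the density of hyperfine state $l$ is

$$|\psi_l|^2=\xi^2\rho(t)\Bigl(\bigl|(\mathcal U(t)Q_v^\pm)_l\bigr|^2+o(1)\Bigr).$$

Since (7) fixes the relative phase of the dark and bright parts, it also determines their beating under the Rabi coupling. We consider the two modulations of [6].

**Example 1: Kink-like nonlinearity.** For $\rho=1+\tanh(\omega t+\delta)$ with $\omega>0$, one has $T\sim2\xi^2t$ as $t\to+\infty$. Every admissible state resolves into solitons with laboratory velocities $\xi v_j$. As $t\to-\infty$, $T$ has a finite limit, so the theorem applies only forward in time.

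**Example 2: Periodically modulated nonlinearity.** For $\rho=1+\varepsilon\cos(\omega t+\delta)$ with $|\varepsilon|<1$, one has $T\sim\frac12\xi^2(1+\varepsilon^2/2)t$. Resolution holds in both time directions, and the soliton widths oscillate like $1/\rho(t)$.

## 3. Energy-sharing collisions in the presence of radiation

### 3.1. Two components

The eigenvalues in Theorem 1 are the same for both signs. Suppose that the $v_j$ are distinct, and put $\lambda_j=p_j-1/p_j$. Soliton $j$ then has the same width, velocity and bright atom number $n_j=-2\operatorname{Re}\lambda_j$ before and after the interaction. For $m=1$ the polarization is only a phase. The scattering is therefore elastic, however strong the radiation.

### 3.2. Three or more components

For $m\ge2$ the polarizations can change. Let

$$n_{\rm rad}=\int|q_b|^2dX-\sum_jn_j$$

be the number of bright atoms not bound in solitons.

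**Theorem 2.** *One has $n_{\rm rad}\ge0$. Suppose that the $v_j$ are distinct, and consider only the indices with $n_j>0$. There are nonzero vectors $c_l\in\mathbb C^m$, determined by $q_0$, with the following property.*

*Fix $j$ and a sign, and let $R=\{l:\pm v_l>\pm v_j\}$. The polarization of $Q^\pm_{v_j}$ is parallel to*

$$\hat c_j-\sum_{l,l'\in R}\hat c_l\,(\hat G_{RR}^{-1})_{ll'}\hat G_{l'j},\qquad \hat G_{ll'}=-\frac{\hat c_l^\dagger\hat c_{l'}}{\bar\lambda_l+\lambda_{l'}}, \tag{9}$$

*where the vectors $\hat c_l$, which depend on $j$ and on the sign, satisfy*

$$|\hat c_l-c_l|\le\sqrt{n_{\rm rad}/n_l}\;|\hat c_l|. \tag{10}$$

Thus radiation turns $c_l$ through an angle whose sine is at most $\sqrt{n_{\rm rad}/n_l}$. This bound does not involve the amplitude of the sound waves in the dark component.

For $N=2$, $v_1>v_2$ and $n_{\rm rad}=0$, the polarization of the first soliton changes, up to normalization, as

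$$c_1-\frac{2\operatorname{Re}\lambda_2}{\bar\lambda_2+\lambda_1}\,\frac{c_2^\dagger c_1}{|c_2|^2}\,c_2\ \longrightarrow\ c_1 .$$

This is the energy-sharing collision of [3, 4, 6].

## 4. Conclusions

Non-autonomous BD solitons and their bound states describe the long-time state of every admissible disturbance of a Rabi-coupled condensate governed by (1), provided $\int\rho^2dt$ diverges. The distinction between elastic two-component collisions and energy-sharing multi-component collisions persists with radiation, whose effect on the latter is controlled by (10).

We have retained the equal scattering lengths and the Riccati condition of [6]. Rates of convergence, and data without exponential decay, are not covered.

## Appendix A. The Manakov system and its Darboux transformation

The factor $\mathcal U$ in (2) removes $\sigma$ and preserves $|\psi|$. On substituting the rest, the terms in $Xq'$ cancel, and the terms in $x^2q$ cancel by the Riccati condition. This leaves (3).

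For admissible data, (3) has a unique global solution with $q-q_0\in C(\mathbb R;H^s)$ for all $s$. It conserves $\|q_b\|_2$ and the energy $\int|q'|^2+(|q|^2-1)^2$, and the energy bounds $\|q\|_\infty$. This is the standard contraction and continuation argument, which is independent of the number of components; see [19] and [14, Section 2].

The Lax pair, for a matrix $Y=\binom aB$ with first row $a$ and a constant square matrix $\Lambda$, is

$$a'=a\Lambda+q^\dagger B,\qquad B'=qa, \tag{A.1}$$

$$a_T=-i(a''-wa),\qquad B_T=i(q'a-qa'). \tag{A.2}$$

For a single column $y=(a,b)$ and $\Lambda=\lambda$, it reads

$$y'=Ay,\quad A=\begin{pmatrix}\lambda&q^\dagger\\ q&0\end{pmatrix},\qquad y_T=-i\begin{pmatrix}\lambda^2+2-|q|^2&\lambda q^\dagger+q'^\dagger\\ \lambda q-q'&qq^\dagger\end{pmatrix}y. \tag{A.3}$$

Its compatibility condition is (3). Put $J=\operatorname{diag}(1,-I)$ and $\Pi=\operatorname{diag}(1,0)$. Two solutions of (A.1) satisfy

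$$(Y_1^\dagger JY_2)'=\Lambda_1^\dagger a_1^\dagger a_2+a_1^\dagger a_2\Lambda_2. \tag{A.4}$$

A *datum* for $q$ is a triple $(\Lambda,Y,S)$, where $Y$ solves (A.1)–(A.2) and $S$ is Hermitian and invertible, with

$$S'=a^\dagger a,\qquad S_T=i(a'^\dagger a-a^\dagger a'),\qquad \Lambda^\dagger S+S\Lambda=Y^\dagger JY. \tag{A.5}$$

The following is the known binary Darboux transformation [15].

**Lemma 1.** *The field $\tilde q=q-BS^{-1}a^\dagger$ solves (3), and*

$$\tilde q\tilde q^\dagger=qq^\dagger-(BS^{-1}B^\dagger)'. \tag{A.6}$$

*With $\tilde Y=YS^{-1}$, the triple $(-\Lambda^\dagger,\tilde Y,-S^{-1})$ is a datum for $\tilde q$ and transforms it back to $q$. If $y'=Ay$, $\omega'=Y^\dagger\Pi y$ and $(\Lambda^\dagger+\lambda)\omega=Y^\dagger Jy$, then $\tilde y=y-\tilde Y\omega$ satisfies $\tilde y'=\tilde A\tilde y$.*

*Proof.* Differentiation gives (A.6) and $\tilde B'=\tilde q\tilde a$. The last equation in (A.5) gives $\Lambda S^{-1}+S^{-1}\Lambda^\dagger=\tilde Y^\dagger J\tilde Y$, and hence $\tilde a'=-\tilde a\Lambda^\dagger+\tilde q^\dagger\tilde B$. It also shows that $\nu=aS^{-1}a^\dagger$ differs from $\operatorname{tr}BS^{-1}B^\dagger$ by a constant. Thus $\tilde w=w-2\nu'$.

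Using $a'=\tilde a'S+\nu a$ and $\tilde q'=q'-\nu q-B\tilde a'^\dagger$, one finds

$$(\tilde a_T+i\tilde a''-i\tilde w\tilde a)S=a_T+ia''-iwa=0,\qquad \tilde B_T=i(\tilde q'\tilde a-\tilde q\tilde a'),$$

and $(-S^{-1})_T=i(\tilde a'^\dagger\tilde a-\tilde a^\dagger\tilde a')$. Then

$$\tilde q_T-i\tilde q''+i\tilde w\tilde q=-2i\nu'q+2iq\,(a\tilde a^\dagger)'=0 .$$

The last assertion follows by differentiation from $\tilde A-A=\Pi\tilde YY^\dagger J-\tilde YY^\dagger J\Pi$. ∎

Formula (5) is the transform of $e^{i\vartheta}\mathbf e$ by the matrix $Y$ with rows $kE$, $e^{i\vartheta}kP^{-1}E$ and $\mathsf C$. We shall also use a consequence of (4):

$$1-kP^{-1}K^{-1}k^\dagger=\det(-P^\dagger)/\det P\quad\text{has modulus one}. \tag{A.7}$$

## Appendix B. Scattering data and removal of the solitons

### B.1. Jost solutions

Put $\lambda=z-1/z$ and $f^\sharp(z)=f(-\bar z)^\dagger$. Let $\iota c=(0,0,c)$ be the inclusion of $\mathbb C^m$ in $\mathbb C^{m+2}$.

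The limits $A_\pm$ of $A$ as $X\to\pm\infty$ have eigenvalues $z$, $0$ and $-1/z$, with eigenvectors $(1,\mathbf e_\pm/z)$, $\iota c$ and $(1,-z\mathbf e_\pm)$. Let $\operatorname{Re}z\ne0$ and $T=0$. Levinson's theorem [20] gives, at each end, a basis of solutions asymptotic to the corresponding exponentials. They are locally analytic in $z$, and their relative errors are exponentially small.

Let $y(z)$ solve (A.3) with

$$e^{-zX+iz^2T}y(z)\to(1,\mathbf e_\mp/z)\quad\text{as }X\to\mp\infty,\qquad\text{for }\pm\operatorname{Re}z>0 .$$

Limits of this kind hold for all $T$ once they hold at $T=0$, because the $T$-equation in (A.3) tends to that of the background. Set

$$W=y^\sharp Jy=(1+z^{-2})\,\alpha .$$

By (A.4), $W$ is independent of $X$, and at the opposite end $e^{-zX+iz^2T}y\to\alpha\,(1,\mathbf e_\pm/z)$. Thus $\alpha=\alpha^\sharp$ is independent of $T$ and extends the function of Section 2.2.

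For $\operatorname{Re}z>0$ and $\alpha(z)\ne0$, let $y_0$ be a solution tending to $\iota$ as $X\to-\infty$, and define

$$\chi=y_0-y\,W^{-1}y^\sharp Jy_0 .$$

This does not depend on the choice of $y_0$. Since $y^\sharp J\chi=0$, it is bounded, and it tends to $\iota\,\Xi(z)$ as $X\to+\infty$ for some $m\times m$ matrix $\Xi$. For $\operatorname{Re}z<0$ put $\chi(z)=\chi(-1/z)$. Evaluating (A.4) at $X=\pm\infty$ shows that

$$\Phi(z)=\bigl(y(z),\chi(z),y(-1/z)\bigr)\quad\text{satisfies}\quad\Phi^\sharp J\Phi=\operatorname{diag}\bigl(W(z),-I,W(-1/z)\bigr). \tag{B.1}$$

Below, "the axis" means $i\mathbb R$.

**Lemma 2.** *The restrictions $\Phi_\pm$ of $\Phi$ to $\pm\operatorname{Re}z>0$, and those of $\alpha$, continue meromorphically across $i\mathbb R\setminus\{0\}$. In $\operatorname{Re}z\ge0$, $\alpha$ has nonzero limits at $0$ and $\infty$ and finitely many zeros. Its zeros with $\operatorname{Re}z>0$ satisfy $|z|\le1$. The determinants of $\Phi_\pm$ and the principal minors of $V(z)=\Phi_-^{-1}\Phi_+$ have finitely many zeros on the axis, and $\Phi_\pm$ have finitely many poles there.*

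*Proof.* At $T=0$ and for $\operatorname{Re}z>0$, the function $\mu=e^{-zX}y$ solves

$$\mu(X)=\mu(-\infty)+\int_{-\infty}^Xe^{(A_--z)(X-s)}(A-A_-)(s)\,\mu(s)\,ds .$$

By exponential decay, the Neumann series converges near every $z\ne0$ with $\operatorname{Re}z\ge0$. The same argument applies in the left half-plane, and to $y_0$ near the axis. This gives the continuations.

As $z\to0$ or $\infty$ with $\operatorname{Re}z\ge0$, the eigenvectors of $A_-$ approach the coordinate directions and the kernel stays bounded. The matrix $A-A_-$ is block off-diagonal. Up to relative order $1/\lambda$, the first iterate therefore contains only rapidly oscillating or decaying exponentials, and integration by parts shows that it is $o(|\mu(-\infty)|)$. By Gronwall's inequality, at $X=T=0$ and in $\pm\operatorname{Re}z\ge0$,

$$y\to(1,0)\quad(z\to\infty),\qquad zy\to(0,\mathbf e_\mp)\quad(z\to0).$$

In the same way $y_0\to\iota$, and hence $\chi\to\iota$, as $z\to0$ or $\infty$ along the axis.

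Thus $\alpha$ has unimodular limits. After a common rescaling of one column, $\Phi_\pm$ tend to invertible matrices that differ only by a phase factor in that column. The principal minors of $V$ therefore have nonzero limits. The finiteness statements follow by analyticity.

Finally, let $|z|>1$ and $\operatorname{Re}z\neq0$. Then $\operatorname{Re}\lambda$ has the sign of $\operatorname{Re}z$, and integrating (A.4) from the end where $y=(a,b)$ decays gives

$$|b|<|a|. \tag{B.2}$$

Two such vectors cannot be $J$-orthogonal, so $W\ne0$. ∎

### B.2. Removal of the solitons

For a matrix function $f$ analytic near the spectrum of $P$, write

$$[f]_P=\frac1{2\pi i}\oint f(z)(z-P)^{-1}dz .$$

Then $[f\phi]_P=[f]_P\,\phi(P)$ for scalar $\phi$, and $[F[f]_P]_P=[Ff]_P$ for matrix-valued $F$.

**Lemma 3.** *There is an admissible solution $r$ of (3), whose function $\alpha_r$ has no zeros off the axis, such that $q$ is the transform of $r$ by a datum $(P-P^{-1},Y,S)$ of the form*

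$$Y=[y_rk+\chi_r\mathsf C]_P,\qquad S=G+\int_{-\infty}^Xa^\dagger a. \tag{B.3}$$

*Here $P$ has the eigenvalues $p_1,\dots,p_N$. The matrices $k$, $\mathsf C$ and $G>0$ are constant, the second equation of (4) holds, and $k$ annihilates no eigenvector of $P$. Moreover $\|r_b\|_2^2=n_{\rm rad}$.*

*Proof.* Let $\tilde P=-P^\dagger$ have one Jordan block for each distinct $-\bar p_j$, of size equal to the multiplicity. Let the row $\tilde k$ annihilate no eigenvector of $\tilde P$, and put $\tilde Y=[y\tilde k]_{\tilde P}$.

Near $-\bar p_j$, the solutions bounded as $X\to-\infty$ form the kernel of $y^\sharp J$. So $y$ is the sum of $W$ times an analytic solution and an analytic combination of $y(-1/z)$ and $y_0$. The first term does not contribute to $\tilde Y$. Hence $\tilde Y\to\iota\tilde{\mathsf C}$ as $X\to-\infty$, for a constant $\tilde{\mathsf C}$. As $X\to+\infty$,

$$\tilde Ye^{-\tilde PX+i\tilde P^2T}\to(\tilde k,\ \mathbf e_+\tilde k\tilde P^{-1}).$$

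At $T=0$ the remainders and their derivatives are exponentially small. By the linear $T$-equation, they are continuous in $T$ with values in $H^s$ of the respective half-line.

Put $\Gamma=\int_X^\infty\tilde a^\dagger\tilde a$. After the exponential factors are removed, it tends at $+\infty$ to

$$\tilde K=\int_0^\infty e^{\tilde P^\dagger s}\tilde k^\dagger\tilde ke^{\tilde Ps}ds>0 .$$

So $\Gamma>0$ everywhere, by monotonicity. By (A.2) and (A.4), $(-\Lambda^\dagger,\tilde Y,-\Gamma)$ is a datum for $q$, and $\Gamma(-\infty)=:G^{-1}$ is independent of $T$. Let $r=q+\tilde B\Gamma^{-1}\tilde a^\dagger$ be the transform. The asymptotics above and the determinant identity (A.7) show that $r$ is an admissible solution. By Lemma 1, $q$ is its transform by $S=\Gamma^{-1}$ and $Y=\tilde YS$.

For large $\operatorname{Re}z$, Lemma 1 gives $y_r=y+Y\int_{-\infty}^X\tilde Y^\dagger\Pi y$. Let $X\to+\infty$ and use $\tilde P^\dagger\tilde K+\tilde K\tilde P=-\tilde k^\dagger\tilde k$. Then

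$$\alpha_r=\alpha\,\bigl(1+\tilde k\tilde K^{-1}(z+\tilde P^\dagger)^{-1}\tilde k^\dagger\bigr)=\alpha\prod_j\frac{z+\bar p_j}{z-p_j},$$

which has no zeros in $\operatorname{Re}z>0$.

Next, $Y=[\Phi_rZ]_P$ with the constant matrix $Z=[\Phi_r^{-1}Y]_P\big|_{X=T=0}$, because both sides solve (A.1)–(A.2) and agree at the origin. The last row of $Z$ vanishes, since $Y$ is bounded as $X\to-\infty$ while $y_r(-1/z)$ grows exponentially. This gives (B.3), and (A.5) at $X=-\infty$ gives the equation for $G$.

If $k$ annihilated an eigenvector $u$ of $P$, then $au\in L^2$ and $u^\dagger Su$ would be bounded. This contradicts $\Gamma(+\infty)=0$.

Finally, integrating the trace of the bright block of (A.6) gives

$$\|q_b\|_2^2-\|r_b\|_2^2=\operatorname{tr}\mathsf CG^{-1}\mathsf C^\dagger=-2\operatorname{Re}\operatorname{tr}\Lambda=\sum_jn_j .\qquad∎$$

## Appendix C. Asymptotic analysis

In C.1–C.3, $q$ is an admissible solution whose $\alpha$ has no zeros off the axis. We write $d=|\operatorname{Re}z|$. The symbol $L$ denotes a bound $C(1+d^{-\ell})$, where $C$ and $\ell$ may change from line to line but are independent of $X,T,z$. We use two facts about analytic functions.

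**(F1)** If $f$ is analytic in a disc centred on the axis and $\log|f|\le L$, then $f$ is bounded on each smaller concentric disc. The bound depends only on $C$, $\ell$ and the radii. This is a special case of the Levinson–Sjöberg log-log theorem [21].

**(F2)** Let $\gamma$ be the union of the axis and the unit circle. If $f$ is analytic in a disc of radius $\varrho\le1$ about $z$ and $|f|\le C_0\operatorname{dist}(\cdot,\gamma)^{-\ell}$, then $|f(z)|\le CC_0\varrho^{-\ell}$. This follows by averaging $\log|f|$ over the disc. In particular, an isolated singularity with such a bound is at most a pole.

### C.1. Bounds uniform in time

Local conservation of mass and momentum defines real functions $\mathcal M,\mathcal P$, vanishing at $X=-\infty$, by

$$\mathcal M'=|q|^2-1,\qquad \mathcal M_T=-2\operatorname{Im}q^\dagger q',$$

$$\mathcal P'=\operatorname{Im}q^\dagger q',\qquad\mathcal P_T=\tfrac12(|q|^2)''-2|q'|^2+1-|q|^4 .$$

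Their limits at $X=+\infty$ are independent of $T$. Averaging them against a smooth bump of width $R\ge1$ changes them by $O(R^{1/2})$, by the energy bound. The averages have $T$-derivative $O(R^{-1/2})$. Taking $R=1+|T|$ gives

$$|\mathcal M|+|\mathcal P|\le C(1+|T|)^{1/2}. \tag{C.1}$$

Define the corrected phase

$$\theta(z)=zX-iz^2T+\zeta(z),\qquad\zeta(z)=\frac{z\mathcal M-i\mathcal P}{z^2+1},\qquad\theta^\sharp=-\theta .$$

Let $\chi_1$ and $\chi_b$ be the first row and the bright block of $\chi$.

**Lemma 4.** *For all $X,T$,*

$$|e^{-\theta}y|\le e^L,\qquad|\chi|+\|\chi_1\|_{L^2(dX)}\le L, \tag{C.2}$$

$$|\chi_b-I|\le\|q_b\|_2\,(2\operatorname{Re}\lambda)^{-1/2}\qquad\text{if }\operatorname{Re}\lambda>0. \tag{C.3}$$

*As $z\to+\infty$, the solution $y=(a,b)$ satisfies, uniformly in $X,T$,*

$$e^{-\theta}a=1+O(z^{-1}),\qquad zb/a=q+O(z^{-1/2}). \tag{C.4}$$

*Proof.* Let $\operatorname{Re}z>0$, $\eta_1=a+q^\dagger b/z$ and $\eta_2=b-qa/z$. Then

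$$a=\frac{z^2\eta_1-zq^\dagger\eta_2}{z^2+|q|^2},$$

so $|y|\le L|\eta|$. By (A.3),

$$\eta_1'=z\eta_1+\frac{(|q|^2-1)a+q'^\dagger b}{z},\qquad\eta_2'=-\frac{qq^\dagger}z\eta_2+\Bigl(\frac{(1-|q|^2)q}{z^2}-\frac{q'}z\Bigr)a .$$

Put $h=|q'|+\bigl||q|^2-1\bigr|$, which is bounded in $L^2$. The coefficient of $\eta_1$ in $\eta_1'$ is

$$z+\frac{z(|q|^2-1)+q'^\dagger q}{z^2+|q|^2}=\hat\theta'+O\Bigl(\frac{Lh^2}{|z|}\Bigr),\qquad\hat\theta=\theta+\frac{|q|^2-1}{2(z^2+1)} .$$

Hence $\hat\eta=e^{-\hat\theta}\eta$ satisfies

$$|\hat\eta_1'|\le\frac L{|z|}\bigl(h^2|\hat\eta_1|+h|\hat\eta_2|\bigr),\qquad|\hat\eta_2|'\le-d|\hat\eta_2|+\frac L{|z|}h|\hat\eta| .$$

It follows that $(|\hat\eta|^2)'\le Lh^2|\hat\eta|^2$. Since $\hat\eta(-\infty)=(1+z^{-2},0)$, the first bound in (C.2) follows. For $\operatorname{Re}z<0$ one integrates from $+\infty$. For large real $z$, the same inequalities give $\|\hat\eta_2\|_\infty+\|\hat\eta_2\|_2\le Cz^{-3/2}$ and $\hat\eta_1=1+O(1/z)$, which proves (C.4).

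Now let $(a,b)=\chi c$. By (A.4), $|b|^2-|a|^2$ passes monotonically from $|c|^2$ to $|\Xi c|^2$, and

$$2\operatorname{Re}\lambda\,\|a\|_2^2=|c|^2-|\Xi c|^2. \tag{C.5}$$

Together with $\chi_b'=q_b\chi_1$, this gives (C.3).

It also gives $|\Xi|\le1$ for $\operatorname{Re}\lambda>0$. For $\operatorname{Re}\lambda<0$ all singular values of $\Xi$ are at least one, so $|\Xi|\le|\det\Xi|$. Comparing $\det\Phi$ at $X=\pm\infty$, with $\operatorname{Re}z>0$, gives $|\det\Xi|=|\alpha(-1/z)/\alpha(z)|$. By Lemma 2 this is at most $L$.

Every unit interval contains a point where $|a|\le\|a\|_2$. The bound on $|b|^2-|a|^2$ and the equation $b'=qa$ then give

$$|\chi|+\|\chi_1\|_2\le L\,(1+|\operatorname{Re}\lambda|^{-1/2}).$$

Here $|\operatorname{Re}\lambda|=d\,\bigl|1-|z|^{-2}\bigr|$. Since $\chi$ is analytic across the unit circle, (F2) completes the proof of (C.2). ∎

### C.2. Local limits are constant

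Let $T_n\to+\infty$ or $T_n\to-\infty$, with $X_n/T_n\to v\in[-\infty,\infty]$. At the point $(X_n,T_n)$ set

$$M_n=\Phi e^{-\Theta},\qquad\Theta=\operatorname{diag}(\theta_1,\theta_2I,\theta_3)=\operatorname{diag}\bigl(\theta(z),0,\theta(-1/z)\bigr).$$

By (C.2), a subsequence converges off the axis to an analytic matrix $M$. It satisfies (B.1), and is therefore invertible.

**Lemma 5.** *Along a subsequence, $q(X_n+\cdot,T_n)$ converges locally uniformly to a constant $e^{i\vartheta}\mathbf e$. The first two block columns of $M$ are $\delta(z)(1,e^{i\vartheta}\mathbf e/z)$ and $\iota\Delta(z)$, where $\delta^\sharp\delta=\alpha$ and $\Delta^\sharp\Delta=I$.*

*Proof. Step 1: the jump of $M$ is block diagonal.* Let $R_n=|X_n|+|T_n|$. By (C.1), $\theta_j/R_n$ converges to a Laurent polynomial that is imaginary on the axis. Its $z$-derivative $s_j$ is real there.

Let $\Sigma$ consist of $0$, $\pm i$, the zeros and poles on the axis mentioned in Lemma 2, and the points of the axis where two of the $s_j$ agree. This set is finite.

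Near $z_0\in i\mathbb R\setminus\Sigma$, order the three blocks by increasing $s_j$. Gaussian elimination gives $V=V_-DV_+^{-1}$, with $D$ block diagonal and with $V_+$ upper and $V_-$ lower unitriangular in this order. The matrix

$$\Psi_n=\Phi_+V_+e^{-\Theta}=\Phi_-V_-De^{-\Theta}$$

is analytic in a small disc about $z_0$. It equals $M_ne^\Theta V_+e^{-\Theta}$ in the right half of the disc and $M_ne^\Theta V_-e^{-\Theta}D$ in the left half.

In either half, the off-diagonal blocks of the conjugated triangular factor are bounded, for large $n$, by

$$C\exp\bigl(-cR_nd+CR_n^{1/2}d^{-2}\bigr)\le C\exp(Cd^{-5}). \tag{C.6}$$

They also tend to zero at each fixed $z$ off the axis. Thus $\log|\Psi_n|\le L$. By (F1) and Vitali's theorem, $\Psi_n$ converges throughout the disc. Its limit is $M$ on the right and $MD$ on the left. The two restrictions $M_\pm$ of $M$ therefore continue analytically across $i\mathbb R\setminus\Sigma$, and

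$$M_+=M_-D. \tag{C.7}$$

The matrix $D$ depends only on the initial state, on $v$ and on the sign of $T_n$.

*Step 2: a rational function.* Let $(a,b)$ be the first column of $M$, and put $g=b/a$. In $|z|>1$, the function $g$ has no jump by (C.7), and $|g|\le1$ by (B.2). Its singularities there are removable, and $g(\infty)=0$ by (C.4). The Schwarz lemma gives

$$|g(z)|\le1/|z|\qquad(|z|>1). \tag{C.8}$$

By (C.7), the function

$$f=\frac{a^\sharp a}{W}=\frac{a^\sharp a}{a^\sharp a-b^\sharp b}$$

is analytic off $\Sigma$. By (C.8), $f(\infty)=1$ and $|f|\le(1-|z|^{-2})^{-1}$ for $|z|>1$.

Inverting (B.1) and taking the upper left entry gives

$$f(z)+f(-1/z)=1+M_{12}M_{12}^\sharp ,$$

where $M_{12}=\lim\chi_1$ is bounded by $L$. This bounds $f$ in $|z|<1$ as well. By (F2), the points of $\Sigma$ are at most poles, so $f$ is rational.

*Step 3: equality in the Schwarz lemma.* On the axis, $f=|a|^2/(|a|^2-|b|^2)$. For $|z|<1$, the lower left entry of (B.1) gives $a(z)=g(1/\bar z)^\dagger b(z)$, so $|a|\le|z||b|$ by (C.8). Together with the exterior bound, this shows that

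$$|(1+z^{-2})f|\le1\quad\text{on }i\mathbb R\setminus\Sigma .$$

The rational function $(1+z^{-2})f$ thus has no poles, and so equals $1$. Hence $|zg|=1$ on the axis in $|z|>1$. By the maximum principle for the Euclidean norm, $zg$ is a constant unit vector. By (C.4), this vector is $\lim q(X_n,T_n)$.

*Step 4: the limit field.* By the energy bound, we may assume that $q(X_n+s,T_n)\to q_\infty(s)$ locally uniformly. Let $(a(s),b(s))$ solve (A.1) for $q_\infty$, starting from the first column of $M$. Applying Steps 1–3 at $(X_n+s,T_n)$ gives $b(s)=a(s)q_\infty(s)/z$ and $|q_\infty|=1$.

Equation (A.1) now gives $a'=za$ and $q_\infty'=0$. The bright part of $q_\infty$ lies in $L^2$, so it vanishes. Finally, the limit of $\chi$ is a bounded solution for this constant field, and hence has the form $\iota\Delta$. The two identities follow from (B.1). ∎

### C.3. Convergence along subsonic rays

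**Lemma 6.** *If $|v|<2$, then $\mathcal M$ and $\mathcal P$ are bounded along $(X_n,T_n)$, so Lemma 5 holds with $\zeta$ omitted from $\theta$. With this normalization, $e^{i\vartheta}$, $\delta$ and $\Delta$ are the same for all sequences with given $v$ and sign of $T_n$.*

*Proof.* At $z=i\tau$, the equality $s_1=s_2$ requires $v=-2\tau$. The equality $s_1=s_3$ requires

$$v=-2\,\frac{\tau^2+\tau^{-2}}{\tau+\tau^{-1}},$$

which has modulus at least $2$. Neither occurs for $|\tau|\ge1$. Near every such point, (C.6) therefore holds for the first column of $\Psi_n$, and its poles can be cleared by a fixed power of $z-i\tau$. If $s_2=s_3$, either ordering may be used.

Near $z=i$, the resulting first entry has the form $f_n=e^{-\zeta}h_n$, with $h_n$ analytic in a full disc. As in Step 1, $f_n$ converges on the punctured disc to a nonzero function. Take a small circle about $i$ on which this limit has no zeros. Then

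$$\frac1{2\pi i}\oint\frac{df_n}{f_n}=\#\{z_l\},\qquad\frac1{2\pi i}\oint(z-i)\frac{df_n}{f_n}=\sum_l(z_l-i)+\frac{\mathcal M-\mathcal P}2,$$

where $z_l$ are the zeros of $h_n$ inside the circle. Both integrals converge, so $\mathcal M-\mathcal P$ is bounded. The point $-i$ gives the same for $\mathcal M+\mathcal P$. Every subsequence has a further subsequence with this property, which proves boundedness.

Along a subsequence, $h_n$ now converges on the circle, and hence inside it. So, with $\zeta$ omitted, $\delta_\pm$ continue meromorphically across all $i\tau$ with $|\tau|\ge1$, and $\delta_+=\delta_-D_{11}$ there.

Let $\vartheta_*,\delta_*,\Delta_*$ come from a second sequence. By (C.7), $\Delta\Delta_*^{-1}=\Delta\Delta_*^\sharp$ is analytic off $\Sigma$. By (C.2), (F2) and the symmetry $z\to-1/z$, it is rational. It is unitary on the axis, so it has no poles and is constant. Letting $z\to+\infty$ in (C.3) gives $\Delta=\Delta_*$.

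The ratio $F=\delta/\delta_*$ is meromorphic near $\{|z|\ge1\}$ and satisfies $F^\sharp F=1$. It therefore has no zeros or poles there. By (A.3), $e^{-\lambda X+i(\lambda^2+2)T}\det\Phi$ is independent of $X,T$. Comparing its two limits gives

$$F(z)F(-1/z)=e^{i(\vartheta_*-\vartheta)}. \tag{C.9}$$

Thus $F$ is analytic on $\mathbb C\setminus\{0\}$. Since $F=\delta\delta_*^\sharp/\alpha$, (C.2) and (F1) show that $F$ and $1/F=F^\sharp$ are bounded near infinity. By (C.9), $F$ is also bounded near zero. So $F$ is constant, and $F=1$ by (C.4). Then (C.9) gives $e^{i\vartheta}=e^{i\vartheta_*}$. ∎

### C.4. Proof of Theorems 1 and 2

Return to a general admissible $q$. Write $q=r-BS^{-1}a^\dagger$ as in Lemma 3, and apply Lemmas 4–6 to $r$. Take $(X_n,T_n)$ as above, and omit $\zeta$ from $\theta$ when $|v|<2$. Let $E=e^{\theta(P)}$, evaluated at $(X_n,T_n)$.

Split (B.3) as $Y=Y_1E+Y_2$, with $Y_1=[y_rk]_PE^{-1}$ and $Y_2=[\chi_r\mathsf C]_P$. Denote their first rows by $a_1,a_2$. At $(X_n,T_n)$,

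$$S=\binom EI^{\!\dagger}\mathbb S\binom EI,\qquad\mathbb S=\operatorname{diag}(0,G)+\int_{-\infty}^{X_n}(a_1,a_2)^\dagger(a_1,a_2)\,dX .$$

By (C.2) and the energy bound, $|a_1(X_n+s)|\le Ce^{cs}$ for $s\le0$, and $\|a_2\|_2\le C$. By Lemma 5, along a subsequence $a_2(X_n+s)\to0$ and $a_1(X_n+s)\to\hat ke^{Ps}$, where $\hat k=k\,\delta(P)$. Along a further subsequence, therefore,

$$Y_1\to(\hat k,\ e^{i\vartheta}\mathbf e\,\hat kP^{-1}),\qquad Y_2\to\iota\hat{\mathsf C},\qquad\mathbb S\to\operatorname{diag}(\hat K,\hat G),$$

$$\hat{\mathsf C}=[\Delta\mathsf C]_P,\qquad\hat K=\int_{-\infty}^0e^{P^\dagger s}\hat k^\dagger\hat ke^{Ps}ds,\qquad\hat G\ge G .$$

The matrix $\hat K$ is positive definite because $\hat k$ annihilates no eigenvector of $P$. Integration by parts in $\hat K$, and (A.4) for $Y_2$, show that the hatted matrices satisfy (4).

*Uniqueness of the limits.* Let $|v|<2$. Lemma 6 fixes $e^{i\vartheta}$, $\hat k$ and $\hat{\mathsf C}$. Equation (4) then fixes $\hat G$, except on the spectral subspace of the eigenvalues with $|p_j|=1$.

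For $u$ in that subspace, $u^\dagger e^{\Lambda^\dagger s}Ge^{\Lambda s}u$ has derivative $-|\mathsf Ce^{\Lambda s}u|^2$. So $\mathsf Ce^{\Lambda s}u\in L^2(0,\infty)$. Its exponents are imaginary, so it vanishes. Hence $a_2u=0$ and $\hat Gu=Gu$. All the limits are thus independent of the sequence.

*Separation of velocities.* For $\mathbb S>0$, the quantity $BS^{-1}a^\dagger$ depends continuously on $Y_1$, $Y_2$, $\mathbb S$ and the subspace $\{(Eu,u)\}\subset\mathbb C^{2N}$. The Grassmannian is compact, so we may replace $Y_1,Y_2,\mathbb S$ by their limits with an error $o(1)$.

Sort the blocks of $P$ into three groups: $\mathsf L$ for solitons to the left of the ray, $\mathsf R$ for those to its right, and $0$ for those with $v_j=v$. We have

$$\operatorname{Re}\theta(z)=(X+2T\operatorname{Im}z)\operatorname{Re}z+O(|T|^{1/2})$$

near the eigenvalues, so $E_{\mathsf L}^{-1}\to0$ and $E_{\mathsf R}\to0$. The subspace is therefore asymptotic to $\{(u_{\mathsf L}+E_0u_0,\ u_0+u_{\mathsf R})\}$.

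In these coordinates, $S$ has diagonal blocks $\hat K_{\mathsf{LL}}$, $E_0^\dagger\hat K_{00}E_0+\hat G_{00}$ and $\hat G_{\mathsf{RR}}$, and its $\mathsf{LR}$ block vanishes. Eliminate the first and last blocks. With $H=\hat K_{\mathsf{LL}}^{-1}\hat K_{\mathsf L0}$, this produces

$$k^\circ=\hat k_0-\hat k_{\mathsf L}H,\qquad K^\circ=\hat K_{00}-\hat K_{0\mathsf L}H,$$

$$\mathsf C^\circ=\hat{\mathsf C}_0-\hat{\mathsf C}_{\mathsf R}\hat G_{\mathsf{RR}}^{-1}\hat G_{\mathsf R0},\qquad G^\circ=\hat G_{00}-\hat G_{0\mathsf R}\hat G_{\mathsf{RR}}^{-1}\hat G_{\mathsf R0}. \tag{C.10}$$

The Schur complements $K^\circ,G^\circ$ are positive definite, and the blocks of (4) show that these data satisfy (4) with $P_0$.

The elimination also multiplies the background by $\beta=1-\hat k_{\mathsf L}P_{\mathsf L}^{-1}\hat K_{\mathsf{LL}}^{-1}\hat k_{\mathsf L}^\dagger$, which is unimodular by (A.7). From (4), $\hat K_{\mathsf{LL}}(HP_0-P_{\mathsf L}H)=\hat k_{\mathsf L}^\dagger k^\circ$. Apart from the factor $e^{i\vartheta}$, the reduced dark row of $Y_1$ is therefore

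$$\hat k_0P_0^{-1}-\hat k_{\mathsf L}P_{\mathsf L}^{-1}H=\beta\,k^\circ P_0^{-1}.$$

For $|v|<2$, it follows that $q=Q_v^\pm+o(1)$, where $Q_v^\pm$ is the multi-soliton (5) with data $P_0$, (C.10) and phase factor $\beta e^{i\vartheta}$. These data do not depend on the sequence, which proves (7).

If $v\in[-\infty,\infty]$ is none of the $v_j$, the middle block is empty, so $q_b\to0$ and $|q|\to1$. Each $Q_{v_j}^\pm$ has the same behaviour when $X/T\to v\neq v_j$. Every sequence with $T_n\to\pm\infty$ has a subsequence along which $X_n/T_n$ converges in $[-\infty,\infty]$. Hence (8) holds uniformly, and together with Lemma 2 this proves Theorem 1.

For Theorem 2, Lemma 3 gives $n_{\rm rad}=\|r_b\|_2^2\ge0$. When the velocities are distinct, $P$ is diagonal. Let $c_l$ be the columns of $\mathsf C$, so that $\hat c_l=\Delta(p_l)c_l$. By (4), $c_l=0$ exactly when $n_l=0$, and these indices decouple in $\hat G$. Then $\mathsf C^\circ$ in (C.10) is the vector (9).

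Finally, $\Delta(p_l)^{-1}=\Delta(-\bar p_l)^\dagger$, and $2\operatorname{Re}\lambda=n_l$ at $z=-\bar p_l$. So (C.3) gives $|\Delta(p_l)^{-1}-I|\le\sqrt{n_{\rm rad}/n_l}$, which implies (10). ∎

## References

[1] Sheppard A P and Kivshar Yu S 1997 *Phys. Rev. E* **55** 4773

[2] Busch Th and Anglin J R 2001 *Phys. Rev. Lett.* **87** 010401

[3] Vijayajayanthi M, Kanna T and Lakshmanan M 2008 *Phys. Rev. A* **77** 013820

[4] Prinari B, Vitale F and Biondini G 2015 *J. Math. Phys.* **56** 071505

[5] Lannig S *et al* 2020 *Phys. Rev. Lett.* **125** 170401

[6] Kanna T, Babu Mareeswaran R, Tsitoura F, Nistazakis H E and Frantzeskakis D J 2013 *J. Phys. A: Math. Theor.* **46** 475201

[7] Deconinck B, Kevrekidis P G, Nistazakis H E and Frantzeskakis D J 2004 *Phys. Rev. A* **70** 063605

[8] Serkin V N, Hasegawa A and Belyaeva T L 2007 *Phys. Rev. Lett.* **98** 074102

[9] Cuccagna S and Jenkins R 2016 *Commun. Math. Phys.* **343** 921

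[10] Prinari B, Ablowitz M J and Biondini G 2006 *J. Math. Phys.* **47** 063508; Biondini G and Kraus D 2015 *SIAM J. Math. Anal.* **47** 706

[11] Biondini G, Kraus D and Prinari B 2016 *Commun. Math. Phys.* **348** 475

[12] Geng X, Zhang H and Wei J 2025 Large-time asymptotics for the defocusing Manakov system on a nonzero background, arXiv:2512.21841

[13] Zhang H, Geng X, Li R and Liu H 2026 Painlevé-type asymptotics for the defocusing Manakov system with nonzero boundary conditions, arXiv:2603.18430

[14] Kowalczyk M, Mederski J and Miranda I 2026 Global well-posedness and orbital stability of the Gross–Pitaevskii branch in a coupled defocusing Schrödinger system, arXiv:2610.24261

[15] Matveev V B and Salle M A 1991 *Darboux Transformations and Solitons* (Berlin: Springer); Sakhnovich A L 1994 *Inverse Problems* **10** 699; Tsuchida T 2013 arXiv:1308.6623

[16] Deift P and Park J 2011 *Int. Math. Res. Not.* **2011** 5505; Cuccagna S and Pelinovsky D E 2014 *Appl. Anal.* **93** 791

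[17] Deift P and Zhou X 1993 *Ann. Math.* **137** 295

[18] Remling C 2011 *Ann. Math.* **174** 125

[19] Zhidkov P E 2001 *Korteweg-de Vries and Nonlinear Schrödinger Equations: Qualitative Theory* (Berlin: Springer)

[20] Coddington E A and Levinson N 1955 *Theory of Ordinary Differential Equations* (New York: McGraw-Hill) ch 3

[21] Domar Y 1958 *Ark. Mat.* **3** 429; Koosis P 1988 *The Logarithmic Integral I* (Cambridge: Cambridge University Press) ch VII
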